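\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\head}{\mathsf{head}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\HH}{\mathcal{H}}

\title{Independent Trees with Constant Congestion\\ and Routing around Unknown Vertex Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $k$-vertex-connected network, every vertex has $k$ internally disjoint paths to any destination. Can many such paths be encoded, for all sources at once, in tables with a number of entries independent of the network size? The Independent Spanning Tree Conjecture [Itai and Rodeh 1988; Zehavi and Itai 1989] says that $k$ spanning trees suffice to encode $k$ paths per source. It has been proved for $k\le 4$. For larger $k$, the known general bounds are of order $k/\operatorname{polylog} n$, and they become vacuous as $n$ grows.

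We prove a polynomial, $n$-independent form of the conjecture with \emph{constant congestion}. In every $O(t^3)$-connected graph, tables of $t+5$ entries and headers of $\lceil\log t\rceil+3$ bits give each source $t$ routes to the destination, such that every intermediate vertex lies on at most six of them. The routes are the root paths of $t$ trees, each of which covers every vertex at least once and at most six times.

Consequently, every $O(f^3)$-connected network has a deterministic all-pairs routing scheme with $O(f\log n)$-bit tables that withstands $f$ vertex failures unknown to the sender, even Byzantine ones. The proof rests on a new structure theorem: with six copies of each vertex, a highly connected graph hosts an \emph{acyclic} network of high connectivity.
\end{abstract}

\section{Introduction}

A sender that does not know which vertices have failed can protect a message by sending it along many disjoint paths. Menger's theorem supplies these paths in any highly connected graph. However, paths chosen separately for each source are expensive to store, since one vertex may lie on paths of $\Omega(n)$ sources. This paper is about choosing them so that they fit in small forwarding tables.

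Itai and Rodeh~\cite{IR88} proposed to use trees. Spanning trees with a common root $r$ are \emph{independent} if, for every vertex $v$, the paths from $v$ to $r$ in these trees are internally disjoint. With $t$ independent trees, each vertex stores $t$ parent pointers, the header names a tree, and any $t-1$ failures leave each surviving source an intact route. The \emph{Independent Spanning Tree Conjecture}~\cite{IR88,ZI89} asserts that every $k$-connected graph has $k$ independent spanning trees at every root. It was proved for $k=2$ in~\cite{IR88}, for $k=3$ in~\cite{CM88,ZI89}, and for $k=4$ by Curran, Lee and Yu~\cite{CLY06}. See~\cite{CLT26} for a recent application that is conditional on the conjecture for larger $k$.

For \emph{edge} failures an approximate answer is classical, because a $k$-edge-connected graph has $\lfloor k/2\rfloor$ edge-disjoint spanning trees~\cite{NW61,Tut61}. The vertex analogue of a tree packing is a packing of connected dominating sets. Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK17} showed that a $k$-connected graph has $\Omega(k/\log^2 n)$ disjoint connected dominating sets, and hence that many independent trees. They also showed that a \emph{fractional} packing of size $\Omega(k/\log n)$ exists, and that this is best possible. So this approach depends on $n$ even if the sets are allowed to overlap.

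To our knowledge, the published results leave open whether \emph{any} constant connectivity gives compactly stored routes that withstand four vertex failures. The basic quantitative question is the following.

\begin{question}\label{q:main}
Does connectivity $\operatorname{poly}(f)$ suffice to give every source a fixed set of routes that withstands any $f$ vertex failures, using $O(f)$ table entries per vertex?
\end{question}

\paragraph{Labeling and Compact Routing.}
When the sender knows the failures, much more is understood. Parter, Petruschka and Pettie~\cite{PPP24} gave $\operatorname{poly}(f,\log n)$-bit connectivity labels for $f$ vertex failures in arbitrary graphs. From them they derived a routing scheme with $O(f\log n)$-bit tables, $O(f\log^2 n)$-bit headers and $O(fn\log n)$ hops. Long~\cite{Long26} recently obtained deterministic $\tilde O(f^2)$-bit labels, as well as labels for approximate distances. In these schemes the answer is computed from the labels of the failed vertices, so the failures must be announced or discovered. The hierarchy behind~\cite{PPP24} also has logarithmic height and logarithmic degree. Question~\ref{q:main} calls for a structure in which neither logarithm appears.

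\subsection{Our Results}

We use the following forwarding model. Each vertex has a few \emph{states}, one of which is its start state. A header consists of a \emph{color} $i\in\{1,\dots,t\}$, which never changes, and the number of a state at the current vertex. The table of a vertex maps the header either to ``deliver'' or to an \emph{entry}, which is a neighbor together with a state at that neighbor. The \emph{route} $R_i(v)$ is the walk taken by a packet of color $i$ injected at the start state of $v$. Independent spanning trees correspond to having one state per vertex.

Our main result answers Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
Let $t\ge2$ and $K=81\,t(t+1)(2t+3)$. Let $G$ be a $K$-connected graph on $n$ vertices, and let $z_1,\dots,z_t$ be distinct vertices. There are forwarding tables with at most six states and $t+5$ entries per vertex such that, for every vertex $v$:
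\begin{enumerate}
\item each route $R_i(v)$ is delivered at $z_i$ after fewer than $6n$ hops;
\item every vertex other than $v$, and every edge, lies on at most six of $R_1(v),\dots,R_t(v)$.
\end{enumerate}
The header has $\lceil\log t\rceil+3$ bits.
\end{theorem}

For a single root $r$ in a $(K+1)$-connected graph, apply the theorem to $G-r$ with $t$ neighbors of $r$ as $z_1,\dots,z_t$. With $t=6f+1$, any $f$ failures other than $v$ and $r$ leave a route from $v$ to $r$ intact.

Theorem~\ref{thm:main} is not the conjecture itself. The connectivity is cubic in $t$, the routes have congestion six rather than one, and each tree may contain up to six copies of a vertex. In return, nothing depends on $n$. Also, because the roots are distinct, one structure serves all pairs of vertices with no single point of failure.

\begin{theorem}\label{thm:routing}
There is a constant $C$ such that, for every $f\ge1$, every $Cf^3$-connected graph has a deterministic routing scheme with $O(f\log n)$-bit tables, $O(f\log^2n)$-bit labels and $O(\log^2 n)$-bit headers, with the following guarantees.
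\begin{enumerate}
\item Given the label of $y$, a vertex $x$ can send a packet to $y$ along each of $24f+1$ fixed routes, each with fewer than $6n$ hops.
\item For every set $F$ of at most $f$ vertices and edges, not containing $x$ or $y$, a strict majority of these routes avoid $F$.
\item If $F$ consists of vertices, then a route avoiding $F$ can be identified from the labels of $F\cup\{x,y\}$.
\end{enumerate}
\end{theorem}

By Part 2, $y$ can recover a message by majority vote even if the vertices of $F$ corrupt the copies that pass through them. Unlike the scheme of~\cite{PPP24}, Theorem~\ref{thm:routing} needs high connectivity. It needs no knowledge of the failures, and its header length and hop count do not grow with $f$.

\subsection{Preliminaries}

Graphs are finite, simple and undirected unless stated otherwise, and connectivity means vertex connectivity. Logarithms are base two. We fix $G=(V,E)$ and $z_1,\dots,z_t$ as in Theorem~\ref{thm:main}, and put
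\[
s=t^2+t,\qquad b=2t+3,\qquad h=sb,\qquad\text{so that } K=81h .
\]
For disjoint $A,B\subseteq V$, an \emph{$A$--$B$ path} starts in $A$, ends in $B$, and has no other vertex in $A\cup B$. We use three classical results; see~\cite{Die17} for the first two.

\begin{theorem}[Menger, in augmenting form]\label{thm:menger}
Let $A,B\subseteq V$ be disjoint and let $k\le\min\{K,|A|,|B|\}$. For every family $\mathcal P$ of at most $k$ disjoint $A$--$B$ paths, there are $k$ disjoint $A$--$B$ paths whose ends in $B$ include all the ends of $\mathcal P$ in $B$.
\end{theorem}

\begin{theorem}[Mader~\cite{Mad72}]\label{thm:mader}
For $k\ge1$, every graph of average degree at least $4k$ has a $(k+1)$-connected subgraph.
\end{theorem}

\begin{theorem}[Thomas and Wollan~\cite{TW05}]\label{thm:link}
In a $10k$-connected graph, any $k$ pairs of vertices, with all $2k$ vertices distinct, can be joined by $k$ disjoint paths.
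\end{theorem}

\section{Technical Overview}

\subsection{Starting Point: Acyclic Networks}

Suppose the vertices could be ordered, roots first, so that each non-root has $t$ earlier neighbors. Huck~\cite{Huck99} proved that such an acyclic network has $t$ independent trees. But high connectivity does not even guarantee a vertex adjacent to all the roots, so the order may be impossible to start.

We therefore let a vertex reach earlier vertices along paths. The state at which a vertex chooses among $t$ directions is a \emph{fork}. The states along the paths are \emph{relays}, which pass on all colors in one direction. Paths may merge, and the fork or root to which a relay eventually leads is its \emph{head}. If each fork has $t$ distinct earlier heads, Huck's theorem gives each source $t$ routes that share no state after the first. The congestion at a vertex is then at most the number of states it hosts. The task is to give every vertex a fork while keeping this number constant.

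\subsection{First Attempt: Adding Forks One at a Time}

Suppose some forks are in place. Their paths form a subdivided graph, with \emph{junctions} joined by \emph{segments}. A new fork at $v$ should follow $t$ paths through unused vertices until they meet this structure, and then use the relays found there. There are two obstacles.
\begin{enumerate}
\item[(a)] \textbf{Too few heads.} The paths may meet many segments whose relays all have the same head. Adding new relays along these segments would increase their load, and this could recur without limit.
\item[(b)] \textbf{Too few segments.} A handful of long segments may separate $v$ from everything else. There may also be no unused vertices at all.
\end{enumerate}

\subsection{Resolution: Merging and Rerouting}

\paragraph{Merging traffic.}
Obstacle (a) contains its own remedy. If $t+1$ segments carry traffic to the same head, we collect all that traffic at $v$ and send it on along just one of them. The head does not change, so no old fork is harmed. Each of the other $t$ segments now has room between the meeting point and its starting junction. We maintain at every junction an \emph{exit} leading to the fork that created it. Each fork creates only $O(t)$ junctions and segments, so the vacated room leads to many different heads.

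\paragraph{Rerouting segments.}
A segment can be moved freely as long as its ends stay fixed. For obstacle (b), we first make the segments as short as possible. Either some vertex then has all it needs among its neighbors, or the unused vertices contain a highly connected subgraph $W$. In the latter case we pull the obstructing segments into $W$, where they can be relinked out of the way. Linking paths through a dense subgraph is an old idea, going back to Jung~\cite{Jung70} and Larman and Mani~\cite{LM70}. It was applied to non-separating paths in~\cite{KLRW08}.

\subsection{Organization}

Section~\ref{sect:overlay} states the structure theorem and reduces it to two lemmas. Section~\ref{sect:fork} proves the merging lemma and Section~\ref{sect:fan} proves the rerouting lemma. Section~\ref{sect:routing} derives Theorems~\ref{thm:main} and~\ref{thm:routing}, and Section~\ref{sect:conclusion} lists open problems.

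\section{An Acyclic Overlay Theorem}\label{sect:overlay}

\begin{definition}
A \emph{state graph} is a finite digraph whose nodes, called \emph{states}, are each located at a vertex of $G$. Every state is a \emph{sink}, a \emph{relay} or a \emph{fork}, with out-degree $0$, $1$ or $t$ respectively, and the following hold.
\begin{enumerate}
\item[(S1)] There are exactly $t$ sinks, located at $z_1,\dots,z_t$.
\item[(S2)] No directed cycle consists only of relays. Thus, starting at any state $\alpha$ and following arcs out of relays, we reach a sink or a fork, denoted $\head(\alpha)$. Sinks and forks are their own heads.
\item[(S3)] The forks can be ordered so that the $t$ out-neighbors of each fork have distinct heads, each of which is a sink or an earlier fork.
\end{enumerate}
An \emph{overlay} is a state graph in which every arc joins states at adjacent vertices, and every vertex hosts exactly one fork.
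\end{definition}

\begin{theorem}[Acyclic Overlays]\label{thm:overlay}
$G$ has an overlay with at most six states at each vertex.
\end{theorem}

\subsection{Skeletons}

A partial overlay is recorded in compressed form, with states only at the junctions.

\begin{definition}\label{def:skeleton}
A \emph{skeleton} consists of the following.
\begin{itemize}
\item A set $J\subseteq V$ of \emph{junctions}.
\item A family of paths in $G$, called \emph{segments}, each directed from a \emph{start} to a different \emph{end}. Both lie in $J$. The interiors of the segments are disjoint from $J$ and from each other. Several segments may consist of the same single edge.
\item A state graph with all its states at junctions. Each arc is \emph{carried} by one segment, either \emph{forward} (from a state at its start to a state at its end) or \emph{backward}.
\item For each junction $y$, a state $\exit(y)$ located at $y$.
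\end{itemize}
The \emph{owner} of a junction $y$ is $\head(\exit(y))$, and the owner of a segment is the owner of its start. We require four invariants.
\begin{enumerate}
\item[(I1)] Each segment carries at most one arc forward and at most two arcs backward.
\item[(I2)] Each junction hosts at most five states, at most one of which is a fork.
\item[(I3)] Each owner owns at most $b$ junctions and at most $b$ segments.
\item[(I4)] There are at least $s$ distinct owners.
\end{enumerate}
\end{definition}

The \emph{territory} of an owner consists of its junctions and the interior vertices of its segments. Territories are pairwise disjoint. A vertex in no territory is \emph{free}.

A \emph{rerouting} replaces some segments by paths with the same starts and ends, keeping all interiors disjoint from $J$ and from each other. The new paths carry the arcs of the old ones. The result is again a skeleton, with the same junctions, states and owners.

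\begin{definition}
A \emph{fan} at a vertex $v\notin J$ is a family of $s$ paths from $v$ that are disjoint apart from $v$. Their interior vertices must be free, and their other ends must lie in $s$ distinct territories, none of which contains $v$.
\end{definition}

The next two lemmas deal with obstacles (a) and (b), respectively.

\begin{lemma}[Merging]\label{lem:fork}
If a skeleton with junction set $J$ has a fan at $v$, then there is a skeleton whose junction set contains $J\cup\{v\}$.
\end{lemma}

\begin{lemma}[Rerouting]\label{lem:fan}
Every skeleton with $J\ne V$ has a rerouting in which some vertex has a fan.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:overlay}}

\paragraph{Initialization.}
Choose $s$ vertices $v_1,\dots,v_s$ other than the roots, and put $J=\{z_1,\dots,z_t,v_1,\dots,v_s\}$. For each pair $(j,i)$, choose a neighbor of $v_j$ and a neighbor of $z_i$, so that these $2st$ vertices are distinct and outside $J$. This is possible because all degrees are at least $K\ge 2st+s+t$. The graph $G-J$ has connectivity at least $K-s-t\ge10st$. So Theorem~\ref{thm:link} yields a path from each $v_j$ to each $z_i$, with interiors disjoint from $J$ and from each other. These paths are the segments.

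Place a sink at each $z_i$. At each $v_j$ place a fork with arcs to all $t$ sinks, carried forward by the corresponding segments. The exit of each junction is its only state. This is a skeleton.

\paragraph{Iteration.}
Apply Lemmas~\ref{lem:fan} and~\ref{lem:fork} repeatedly. The set $J$ grows each time, so we reach a skeleton with $J=V$. All its segments are single edges, and therefore every arc joins states at adjacent vertices.

\paragraph{Finalizing.}
Let $y$ be a vertex with no fork. It has at least $K\ge tb$ neighbors, all of them junctions. By (I3), some $t$ of them have distinct owners. Add a fork at $y$ with arcs to their exits. Doing this for every such $y$, and ordering the new forks last, preserves (S1)--(S3). By (I2), each vertex now hosts at most six states. \qed

\section{Adding a Fork: Proof of Lemma~\ref{lem:fork}}\label{sect:fork}

To \emph{subdivide} a segment at an interior vertex $y$, we make $y$ a junction and split the segment into a \emph{first half} ending at $y$ and a \emph{second half} starting at $y$. Each arc it carried becomes two consecutive arcs through a new relay at $y$, one carried by each half. This preserves (I1), puts at most three relays at $y$, and changes no heads.

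\paragraph{Step 1: Selecting paths.}
Let $\rho_i$ be a path of the fan and $y_i$ its end other than $v$. If $y_i\notin J$, let $\sigma_i$ be the segment containing $y_i$ and $p_i$ the start of $\sigma_i$. If $\sigma_i$ carries two backward arcs, fix one of them and call it $a_i$. By the head of $a_i$ we mean the head of the state it enters.

We claim that the fan contains one of the following.
\begin{enumerate}
\item[(A)] $t$ paths with $y_i\in J$.
\item[(B)] $t$ paths for which $\sigma_i$ carries at most one backward arc.
\item[(C)] $t$ paths for which the arcs $a_i$ have distinct heads.
\item[(D)] $t+1$ paths for which the arcs $a_i$ have the same head.
\end{enumerate}
Indeed, if (A) and (B) fail, then $a_i$ is defined for at least $s-2(t-1)>t(t-1)$ paths. If (C) fails too, these arcs have at most $t-1$ heads, so (D) holds. Keep only the selected paths. Number them $1,\dots,t$ in cases (A)--(C), and $0,\dots,t$ in case (D).

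\paragraph{Step 2: New junctions and exits.}
If $v$ is interior to a segment, subdivide that segment at $v$. It is none of the $\sigma_i$, by the definition of a fan. Make $v$ a junction, place a new fork $\varphi$ at $v$, and set $\exit(v)=\varphi$. Add each selected $\rho_i$ as a segment starting at $v$.

In cases (B)--(D), subdivide each $\sigma_i$ at $y_i$. Let $\exit(y_i)$ be a further new relay at $y_i$, with an arc to $\varphi$ carried backward by $\rho_i$. In cases (C) and (D), let $\beta_i$ be the relay at $y_i$ that subdivides $a_i$.

\paragraph{Step 3: The arcs of the fork.}
For $i=1,\dots,t$, the fork $\varphi$ gets one arc carried forward by $\rho_i$, as follows.

\emph{Case (A).} The arc enters $\exit(y_i)$. The resulting heads are the owners of the $y_i$, which are distinct.

\emph{Case (B).} The arc enters a new relay $\gamma_i$ at $y_i$. The arc of $\gamma_i$ enters $\exit(p_i)$ and is carried backward by the first half of $\sigma_i$. The resulting heads are the owners of the $\sigma_i$, which are distinct.

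\emph{Case (C).} The arc enters $\beta_i$. The resulting heads are distinct by assumption.

\emph{Case (D).} Let $\eta$ be the common head of $\beta_0,\dots,\beta_t$. Renumber so that $\beta_0$ has the shortest relay path to $\eta$. That path then contains none of $\beta_1,\dots,\beta_t$. Add a relay $\mu$ at $v$, with an arc to $\beta_0$ carried forward by $\rho_0$.

For each $i\ge1$, delete the arc out of $\beta_i$, which was carried backward by the first half of $\sigma_i$. Replace it by an arc from $\beta_i$ to $\mu$, carried backward by $\rho_i$. The first half of $\sigma_i$ now carries only one backward arc, and we proceed exactly as in case (B), with a new relay $\gamma_i$.

\paragraph{The result is a state graph.}
The only existing arcs that are redirected are those out of $\beta_1,\dots,\beta_t$ in case (D). A relay path that avoided these states is unchanged; in particular, so is the path from $\beta_0$ to $\eta$. A relay path that met one of them had head $\eta$. From the first such state it now continues through $\mu$ and $\beta_0$, again to $\eta$.

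Hence (S2) holds and all old states keep their heads. In particular, old junctions keep their owners, and old forks still satisfy (S3). The out-neighbors of $\varphi$ have distinct heads, all of them sinks or old forks. So (S3) holds with $\varphi$ placed last.

\paragraph{The invariants hold.}
For (I1), each $\rho_i$ carries one forward arc, which leaves $\varphi$ if $i\ge1$ and leaves $\mu$ if $i=0$. Backward, it carries at most the arcs out of $\exit(y_i)$ and $\beta_i$. A first half receives the arc out of $\gamma_i$ only when it has at most one other backward arc. No other segment gains an arc.

For (I2), old junctions gain no states. The vertex $v$ hosts at most three subdivision relays, $\mu$ and $\varphi$. Each new junction $y_i$ hosts at most three subdivision relays, $\exit(y_i)$ and $\gamma_i$.

For (I3), each subdivided segment is replaced, among the segments of its owner, by its first half. So the counts of old owners do not change. The fork $\varphi$ owns the new junctions, of which there are at most $t+2$. It owns at most $t+1$ paths $\rho_i$ and at most $t+2$ second halves, for a total of at most $2t+3=b$ segments.

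Finally, (I4) persists because old junctions keep their owners. \qed

\section{Finding a Fan: Proof of Lemma~\ref{lem:fan}}\label{sect:fan}

Among all reroutings of the given skeleton, take one with the fewest interior vertices.

Suppose some $v\notin J$ has neighbors in $s+1$ territories. At least $s$ of these do not contain $v$, so there is a fan of single edges and we are done. We may therefore assume that each $v\notin J$ has neighbors in at most $s$ territories. By (I3),
\begin{equation}\label{eq:few}
\text{each $v\notin J$ is adjacent to at most $h$ junctions and to at most $h$ segment interiors.}
\end{equation}

\subsection{A Highly Connected Free Subgraph}

\begin{claim}\label{cl:free}
Some vertex is free.
\end{claim}

\begin{proof}
Suppose not. Then the segment interiors partition the nonempty set $N=V-J$. By \eqref{eq:few}, $G[N]$ has minimum degree at least $K-h=80h$.

For an unordered pair of segments $\sigma,\sigma'$, possibly equal, let $G_{\sigma\sigma'}$ consist of the edges with one end in the interior of each, together with the ends of these edges. These graphs partition the edges of $G[N]$. By \eqref{eq:few}, each vertex belongs to at most $h$ of them. Their degrees sum to at least $80h|N|$ and their orders sum to at most $h|N|$, so one of them has average degree at least $80$. By Theorem~\ref{thm:mader}, it has a $21$-connected subgraph $H$.

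The interior of a segment induces a path, since a chord would shorten it. Hence $\sigma\neq\sigma'$, the graph $H$ is bipartite, and it has at least two vertices on each of $\sigma,\sigma'$. Let $x,y$ be the first and last vertices of $H$ on $\sigma$, and let $x',y'$ be those on $\sigma'$. Pick a fifth vertex $w$ of $H$. By Theorem~\ref{thm:link}, $H-w$ contains disjoint paths from $x$ to $y$ and from $x'$ to $y'$.

Substitute these for the corresponding subpaths of $\sigma$ and $\sigma'$. The retained portions meet $H$ only in $x,y,x',y'$, so this is a rerouting. It uses no new vertex and frees $w$, contradicting minimality.
\end{proof}

\begin{claim}\label{cl:W}
There is a $12h$-connected subgraph $W$ of $G$ all of whose vertices are free.
\end{claim}

\begin{proof}
A free vertex $u$ has at most three neighbors in the interior of any segment. Otherwise, at least two vertices of the segment lie strictly between the first and last of these neighbors, and replacing that stretch by $u$ shortens the segment. By \eqref{eq:few}, $u$ has at least $K-h-3h\ge48h$ free neighbors. The claim follows from Claim~\ref{cl:free} and Theorem~\ref{thm:mader}.
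\end{proof}

\subsection{Pulling Segments into $W$}

Let $\HH$ be a set of segments, each with at least two interior vertices. Let $T(\HH)$ consist of the first and last interior vertices of its segments. Let $D(\HH)$ consist of all free vertices and all interior vertices of its segments. Call $\HH$ \emph{attached} if $G[D(\HH)]$ contains $2|\HH|$ disjoint $V(W)$--$T(\HH)$ paths. The empty set is attached.

Among the attached sets whose segments have at most $s$ distinct owners, choose $\HH$ to be inclusion-maximal. By (I3), $|\HH|\le h$. Write $T=T(\HH)$, $D=D(\HH)$ and $Y=V-D$. Thus $Y$ consists of the junctions and the interior vertices of segments outside $\HH$.

\begin{claim}\label{cl:paths}
If the segments of $\HH$ have fewer than $s$ owners, then there are $|T|+s$ disjoint $V(W)$--$(T\cup Y)$ paths, of which $|T|$ end in $T$ and the other $s$ end at vertices of $Y$ in distinct territories.
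\end{claim}

\begin{proof}
Put $k=|T|+\min\{2h,|Y|\}$. Then $k\le 4h\le\min\{K,|V(W)|\}$ and $k\le|T\cup Y|$. The paths showing that $\HH$ is attached are $V(W)$--$(T\cup Y)$ paths. By Theorem~\ref{thm:menger}, there are $k$ disjoint such paths whose ends include $T$. Call a path \emph{extra} if it ends in $Y$.

If $|Y|\le2h$, then every junction is the end of an extra path, and the claim follows from (I4). So assume there are $2h$ extra paths.

Suppose two extra paths end in the interior of the same segment $\sigma\notin\HH$, at $u$ and at a later vertex $u'$. Extend one along $\sigma$ from $u$ back to the first interior vertex, and the other from $u'$ on to the last interior vertex. Together with the paths ending in $T$, they show that $\HH\cup\{\sigma\}$ is attached. This set has at most $s$ owners, which contradicts the maximality of $\HH$.

So each junction and each segment interior contains at most one end of an extra path. By (I3), each territory contains at most $2b$ such ends. The extra paths therefore reach at least $2h/(2b)=s$ territories.
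\end{proof}

\subsection{Relinking inside $W$}

Fix a family $\mathcal P$ of disjoint paths as follows. If $\HH$ has fewer than $s$ owners, take the paths of Claim~\ref{cl:paths}. If $\HH$ has exactly $s$ owners, take the paths showing that it is attached. In both cases each path meets $W$ only in its first vertex, and lies in $D$ except possibly for its last vertex.

Let $X$ be the set of these first vertices, so $|X|\le2h+s$. For $\sigma\in\HH$, let $x_\sigma$ and $x'_\sigma$ be the vertices of $X$ whose paths lead to the first and the last interior vertex of $\sigma$, respectively.

Since $b\geq 7$, we have $s\le h/7$. The minimum degree of $W$ is at least $12h>|X|+2s+1$. So we can greedily choose distinct vertices
\[
v,\ w_1,\dots,w_s,\ w'_1,\dots,w'_s\ \in V(W)-X
\]
such that each $vw_j$ and each $w_jw'_j$ is an edge of $W$. The connectivity of $W-v$ is at least $12h-1\ge10(h+s)$. By Theorem~\ref{thm:link}, any $h+s$ or fewer disjoint pairs of vertices can be joined by disjoint paths in $W-v$.

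Suppose we have disjoint paths $L_\sigma$ in $W$ from $x_\sigma$ to $x'_\sigma$, one for each $\sigma\in\HH$. They define a rerouting. The new $\sigma$ keeps its first edge, follows a path of $\mathcal P$ to $x_\sigma$, traverses $L_\sigma$, follows a path of $\mathcal P$ from $x'_\sigma$, and keeps its last edge. The new interiors are disjoint and lie in $D$. Every vertex of $D$ that they do not use is free afterwards. It remains to choose the paths $L_\sigma$.

\paragraph{Case 1: $\HH$ has exactly $s$ owners.}
Choose $\sigma_1,\dots,\sigma_s\in\HH$ with distinct owners. In $W-v$, disjointly join the pairs $(x_{\sigma_j},w_j)$ and $(w'_j,x'_{\sigma_j})$ for each $j$, and the pair $(x_\sigma,x'_\sigma)$ for every other $\sigma\in\HH$. Form $L_{\sigma_j}$ from its two paths and the edge $w_jw'_j$. After the rerouting, $v$ is free and $w_j$ is interior to $\sigma_j$. The edges $vw_1,\dots,vw_s$ are a fan.

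\paragraph{Case 2: $\HH$ has fewer than $s$ owners.}
Let $Q_1,\dots,Q_s$ be the paths of $\mathcal P$ that end in $Y$, and let $q_j$ be the first vertex of $Q_j$. In $W-v$, disjointly join the pairs $(x_\sigma,x'_\sigma)$ for $\sigma\in\HH$ and the pairs $(w_j,q_j)$ for $j\le s$. Use the former paths as the $L_\sigma$.

Let $\rho_j$ consist of the edge $vw_j$, the path from $w_j$ to $q_j$, and $Q_j$. These paths are disjoint apart from $v$. The vertex $v$ and their interior vertices lie in $D$ and avoid the rerouted segments, so they are free. Their ends lie in $Y$, where the rerouting changes nothing, so they remain in distinct territories. Thus $\rho_1,\dots,\rho_s$ are a fan. \qed

\section{Routing}\label{sect:routing}

We use Huck's theorem on acyclic digraphs in the following form, and include its short proof.

\begin{lemma}[Huck~\cite{Huck99}]\label{lem:huck}
Let $A$ be a finite acyclic digraph with sinks $\zeta_1,\dots,\zeta_t$, in which every other node has exactly $t$ out-arcs, to distinct nodes. The out-arcs of each non-sink can be colored bijectively with $1,\dots,t$ so that, for every non-sink $\alpha$, the path of color $i$ from $\alpha$ ends at $\zeta_i$, and these $t$ paths share only $\alpha$.
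\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=1$ being trivial. Build a linear order, starting with $\zeta_1<\dots<\zeta_t$. Process each non-sink after its out-neighbors. Insert it immediately below its largest out-neighbor, and give color $t$ to the arc entering that neighbor. Then arcs of color $t$ go up and all other arcs go down.

The node $\zeta_t$ remains the maximum, so every arc entering it has color $t$. Delete $\zeta_t$ and all arcs of color $t$, and color the rest by induction. From $\alpha$, the paths of colors $1,\dots,t-1$ descend to $\zeta_1,\dots,\zeta_{t-1}$. The path of color $t$ ascends, so it meets them only at $\alpha$ and must end at $\zeta_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the overlay of Theorem~\ref{thm:overlay}. Form a digraph $A$ on its sinks and forks by replacing each arc $\varphi\to\alpha$ out of a fork by $\varphi\to\head(\alpha)$. By (S3), Lemma~\ref{lem:huck} applies, with $\zeta_i$ the sink at $z_i$. Transfer the colors to the arcs out of the forks in the overlay.

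The start state of a vertex is its fork. A packet of color $i$ takes the arc of color $i$ at a fork and the unique arc at a relay, and is delivered at a sink. Each vertex needs $t$ entries for its fork and at most five for its relays. Three header bits name a state.

Fix $v$. The forks and the sink on $R_i(v)$ are exactly the nodes of the path of color $i$ in $A$ from the fork of $v$. So the packet is delivered at $z_i$. It repeats no state, since forwarding is deterministic and terminates, and hence it makes fewer than $6n$ hops.

Every state on $R_i(v)$ after the first has its head on this path in $A$, at a node other than the first. By Lemma~\ref{lem:huck}, routes of different colors therefore share no state after the first. A vertex $u\ne v$ hosts at most six states, so it lies on at most six routes. The same bound holds for an edge, because one of its ends differs from $v$.
\end{proof}

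Keeping only the relay arcs and the arcs of color $i$ leaves a forest on the states. Let $T_i$ be its component containing the sink at $z_i$, rooted there. It contains every fork, so it has between one and six nodes at each vertex. The trees $T_1,\dots,T_t$ are those mentioned in the abstract.

\begin{proof}[Proof of Theorem~\ref{thm:routing}]
Apply Theorem~\ref{thm:main} with $t=24f+1$ and any roots. The $i$th route from $x$ to $y$ is the path in $T_i$ between their forks. It has fewer than $6n$ hops and is contained in $R_i(x)\cup R_i(y)$. Each element of $F$ lies on $R_i(x)\cup R_i(y)$ for at most twelve values of $i$. So at least $12f+1$ of these unions avoid $F$, which proves Part 2.

For Part 1 we use tree routing~\cite{TZ01}. On a tree with $O(n)$ nodes and arbitrary $O(\log n)$-bit port names, it gives $O(\log n)$-bit tables and $O(\log^2n)$-bit addresses. The table of a node and the address of a target determine the next edge of the tree path. We apply it to each $T_i$, naming a tree edge by its physical port and the number of the state at its other end.

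A vertex stores the tables of its at most six states in each of the $t$ trees, for a total of $O(f\log n)$ bits. Its label lists the $t$ addresses of its fork. The header holds a color, a state number and one address.

For Part 3, add to the label of each vertex the depth-first intervals of its states in each $T_i$, which takes $O(f\log n)$ bits. A vertex $w$ lies on $R_i(x)$ exactly when one of its states is an ancestor of the fork of $x$ in $T_i$. So the labels reveal an index $i$ for which $R_i(x)\cup R_i(y)$ avoids $F$.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

Polynomial vertex connectivity gives many compactly stored routes of constant congestion, however large the network is. We close with three questions that this leaves.

\paragraph{Congestion One.}
Does connectivity $\operatorname{poly}(t)$ force $t$ independent spanning trees? Our proof does not show this. It relies on letting different states at one vertex forward the same color in different directions.

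\paragraph{Linear Connectivity.}
Does connectivity $O(t)$ suffice for constant congestion? One factor of $t$ in our bound is the number of segments per owner. The other two come from the pigeonhole argument in Section~\ref{sect:fork}.

\paragraph{General Graphs and Stretch.}
The schemes of~\cite{PPP24,Long26} apply to all graphs. It would be interesting to give $t$ routes of constant congestion to every vertex that has $\operatorname{poly}(t)$ disjoint paths to the root, with no assumption on the other vertices. Our routes also have no stretch guarantee.

\end{document}
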